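\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bi}{\mathbf{i}}
\newcommand{\SD}{\mathcal D}
\newcommand{\SC}{\mathcal C}
\newcommand{\SM}{\mathcal M}
\newcommand{\SN}{\mathcal N_\delta}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lipschitz invariance of uniform self-affine measures]{A short proof of the Lipschitz invariance of uniform self-affine measures, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rao, Yang and Zhang proved that a bi-Lipschitz map between totally disconnected Bedford--McMullen carpets distorts the uniform Bernoulli measure by a bounded factor, and hence preserves its multifractal spectrum and its doubling property. We give a one-page proof, valid for all carpets, which rests on the fact that cylinders of the same rank are translates of one another. No covering number is computed, and the factor depends only on the Lipschitz constant. We also shorten the proofs of two applications.
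\end{abstract}
\maketitle

\section{\textbf{Introduction}}

A standard way to distinguish fractals up to Lipschitz equivalence is to find a measure which bi-Lipschitz maps must respect. For self-similar sets this is the Hausdorff measure, see Cooper and Pignataro \cite{CP} and Falconer and Marsh \cite{FM}. Rao, Yang and Zhang \cite{RYZ} discovered that for Bedford--McMullen carpets it is the uniform Bernoulli measure. Our purpose is to give a simpler proof of their theorem.

We first fix the notation. The plane carries the maximum norm; this choice affects only the values of constants. A bijection $f:E\to F$ is \emph{bi-Lipschitz with constant $C\ge 1$} if
$$
C^{-1}|z-z'|\le |f(z)-f(z')|\le C|z-z'|\quad\text{for all } z,z'\in E,
$$
and we write $E\sim F$ when such a map exists.

Take integers $2\le m<n$ and a non-empty set $\SD\subset\{0,\dots,n-1\}\times\{0,\dots,m-1\}$. Put $N=\#\SD$, and $S_d(z)=\diag(n^{-1},m^{-1})(z+d)$ for $d\in\SD$. The \emph{Bedford--McMullen carpet} $E=K(n,m,\SD)$ (\cite{Bed,McM}) and its \emph{uniform Bernoulli measure} $\mu_E$ are the unique non-empty compact set and the unique Borel probability measure on it such that
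$$
E=\bigcup_{d\in\SD}S_d(E),\qquad \mu_E=\frac1N\sum_{d\in\SD}\mu_E\circ S_d^{-1}.
$$
For a word $\bi=d_1\dots d_k\in\SD^k$ put $S_\bi=S_{d_1}\circ\dots\circ S_{d_k}$. The set $E_\bi=S_\bi(E)$ is a \emph{cylinder} of rank $k$.

The main theorem of \cite{RYZ} (Theorem 1.1 there) is the following statement, for totally disconnected carpets with $(n,m)=(n',m')$ and with an unspecified constant $\zeta$.

\begin{theorem}\label{thm:main}
Let $E=K(n,m,\SD)$ and $F=K(n',m',\SD')$ be any two carpets, and let $f:E\to F$ be bi-Lipschitz with constant $C$. Then, with $\zeta=16\lceil C\rceil^4$,
$$
\zeta^{-1}\mu_E(A)\le\mu_F(f(A))\le\zeta\mu_E(A)\quad\text{for every Borel set }A\subset E.
$$
\end{theorem}

Recall that the \emph{local dimension} of a measure $\mu$ at $z$ is $\lim_{r\to0}\log\mu(B(z,r))/\log r$, when the limit exists. The \emph{multifractal spectrum} assigns to $\alpha$ the Hausdorff dimension of the set of points of local dimension $\alpha$. The measure is \emph{doubling} if $\mu(B(z,2r))/\mu(B(z,r))$ is bounded over all $z$ in its support and all $r>0$.

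\begin{cor}\label{cor:spectrum}
If two carpets satisfy $E\sim F$, then the multifractal spectra of $\mu_E$ and $\mu_F$ coincide, and either both measures are doubling or neither is.
\end{cor}

We know of two earlier proofs that the measures are comparable. Both pass through the sharp estimate
\begin{equation}\label{eq:old}
\#\{\delta\text{-boxes needed to cover }E_\bi\}\asymp\mu_E(E_\bi)\,\delta^{-\dim_BE},
\end{equation}
and both use that distinct cylinders of the same rank overlap in null sets. In \cite{RYZ}, the estimate comes from counting approximate squares and from the box dimension formula. It is then combined with a theorem of Miao, Xi and Xiong \cite{MXX} on the connected components of the approximations of $E$, and with a decomposition of their images. Huang, Rao, Wen and Xu \cite{HRWX}, whose work is the closest to ours, removed the disconnectedness assumption. They take \eqref{eq:old} as the definition of a \emph{box-counting measure}, show that such measures are unique up to bounded factors and are transported by bi-Lipschitz maps, and verify \eqref{eq:old} for a large class of sponges by induction on the dimension. Banaji and Kolossv\'ary \cite{BK} obtained the invariance of the spectrum without disconnectedness by computing intermediate dimensions.

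Our observation is that \eqref{eq:old} is not needed. The $N^k$ cylinders of rank $k$ are translates of one another, so they have the same covering number, whatever it may be. This unknown number cancels when we divide by the covering number of $E$. The proof therefore involves no dimension, approximate square, projection, connected component or null overlap. Measuring sets by ratios of covering numbers is the classical idea of Haar \cite{Haar}; for invariant measures on metric spaces see also \cite{Myc}. The approximation of a compact set by the cylinders meeting it appears in \cite[Section 3]{HRWX}.

We also revisit two applications. Let $a_j=\#\{i;\ (i,j)\in\SD\}$; then $(a_j)_{j=0}^{m-1}$ is called the \emph{distribution sequence} of $E$. Put $\sigma=\log m/\log n$. As in \cite{RYZ}, $\SM_{t,v,d}(n,m)$ consists of the totally disconnected carpets $E=K(n,m,\SD)$ for which some $a_j$ vanishes and $\mu_E$ is doubling.

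\begin{theorem}[{\cite[Theorem 1.3]{RYZ}}]\label{thm:preserve}
Let $E,F\in\SM_{t,v,d}(n,m)$ and let $f:E\to F$ be bi-Lipschitz. There are a cylinder $E_\bi$ and $\lambda>0$ such that $\mu_F(f(B))=\lambda\mu_E(B)$ for all Borel sets $B\subset E_\bi$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{RYZ}}]\label{thm:irrational}
If $\sigma$ is irrational, then Lipschitz equivalent carpets in $\SM_{t,v,d}(n,m)$ have the same distribution sequence up to order.
\end{theorem}

\begin{remark}
For these two theorems we keep the strategy of \cite{RYZ}, namely arithmetic doubling followed by an extremal argument of the kind used in \cite{CP,FM}, and we simplify the steps. In particular we avoid \cite{MXX}, the formula for the multifractal spectrum, and $p$-adic estimates. The criterion for equality of two spectra \cite[Theorem 1.2]{RYZ}, which does not concern Lipschitz maps, is neither used nor reproved. Rao, Xu and Zhang \cite{RXZ} have extended the conclusion of Theorem \ref{thm:irrational} to carpets outside $\SM_{t,v,d}(n,m)$.
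\end{remark}

Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main} and Corollary \ref{cor:spectrum}. The remaining sections concern only the applications: Section \ref{sec:squares} gives two lemmas, from which Theorems \ref{thm:preserve} and \ref{thm:irrational} are derived in Sections \ref{sec:preserve} and \ref{sec:irrational}.

\section{\textbf{Invariance of the uniform Bernoulli measure}}\label{sec:main}

A \emph{$\delta$-square} is a closed axis-parallel square of side $\delta$, in any position. Let $\SN(A)$ be the least number of $\delta$-squares covering $A$. For a subset $A$ of a carpet, let $[A]_k$ be the union of the cylinders of rank $k$ of that carpet which meet $A$.

\begin{lemma}\label{lem:ratio}
Let $A\subset E=K(n,m,\SD)$ be a Borel set and let $0<\delta<n^{-k}$. Then
$$
\frac14\,\mu_E(A)\le\frac{\SN([A]_k)}{\SN(E)}\le4\,\mu_E([A]_k).
$$
\end{lemma}

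\begin{proof}
Suppose that $E_\bi$ meets $A$ for exactly $q$ words $\bi\in\SD^k$. The measure $\mu_E$ is the average of the $N^k$ probability measures $\mu_E\circ S_\bi^{-1}$, each carried by its cylinder $E_\bi$. Hence
\begin{equation}\label{eq:q}
\mu_E(A)\le q/N^k\le\mu_E([A]_k).
\end{equation}
The cylinders of rank $k$ are translates of one another, so $t=\SN(E_\bi)$ does not depend on $\bi$. They lie in distinct closed cells of the $n^{-k}\times m^{-k}$ grid, so a $\delta$-square meets at most four of them. In any cover of $[A]_k$ by $\delta$-squares, each of the $q$ cylinders is met by at least $t$ squares. Therefore
$$
qt/4\le\SN([A]_k)\le qt,\qquad\text{and likewise}\qquad N^kt/4\le\SN(E)\le N^kt.
$$
Divide, and apply \eqref{eq:q}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Put $L=\lceil C\rceil^2$. A set of diameter at most $C\delta$ is covered by $L$ squares of side $\delta$. So $f$ and $f^{-1}$ increase $\SN$ by a factor of at most $L$.

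Let $A\subset E$ be compact. Put $U=[A]_k\subset E$ and $V=[f(U)]_k\subset F$, and take $\delta<\min\{n^{-k},(n')^{-k}\}$. We have $\SN(U)\le L\,\SN(V)$ and $\SN(F)\le L\,\SN(E)$. Applying Lemma \ref{lem:ratio} in $E$ and in $F$, we get
$$
\mu_E(A)\le4\,\frac{\SN(U)}{\SN(E)}\le4L^2\,\frac{\SN(V)}{\SN(F)}\le16L^2\mu_F(V).
$$
Every point of $V$ is within $Cm^{-k}+(m')^{-k}$ of the compact set $f(A)$. Letting $k\to\infty$ gives $\mu_E(A)\le\zeta\mu_F(f(A))$. By inner regularity of $\mu_E$ this holds for all Borel sets $A$. The same argument for $f^{-1}$ gives the other inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:spectrum}}]
For $z\in E$ and $r>0$, Theorem \ref{thm:main} gives
$$
\zeta^{-1}\mu_E(B(z,r/C))\le\mu_F(B(f(z),r))\le\zeta\mu_E(B(z,Cr)).
$$
So $\mu_F$ is doubling if $\mu_E$ is, and the converse holds by symmetry. The same inequalities show that $f$ maps the set where $\mu_E$ has local dimension $\alpha$ onto the corresponding set for $\mu_F$. Since $f$ preserves Hausdorff dimension, the spectra agree.
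\end{proof}

\begin{remark}
The proof does not need a diagonal matrix. Let $M$ be an expanding integer $\nu\times\nu$ matrix and let $S_d(z)=M^{-1}(z+d)$, where the digits $d\in\Z^\nu$ are distinct modulo $M\Z^\nu$. The cylinders of rank $k$ of the attractor $E$ are sets $M^{-k}(E+v)$ with distinct $v\in\Z^\nu$, so a point lies in at most $\kappa_E=(1+\diam E)^\nu$ of them. By compactness, a $\delta$-cube meets at most $\kappa_E$ of them once $\delta$ is small in terms of $k$. Replacing $4$ by $\kappa_E$ in Lemma \ref{lem:ratio}, we obtain Theorem \ref{thm:main} for any two such attractors in $\R^\nu$, with $\zeta=\kappa_E\kappa_F\lceil C\rceil^{2\nu}$.
\end{remark}

\section{\textbf{Approximate squares and arithmetic doubling}}\label{sec:squares}

Let $E=K(n,m,\SD)$ and $\ell=\ell(k)=\lfloor k/\sigma\rfloor$, so that $n^{-k}\le m^{-\ell}<mn^{-k}$. A closed cell of the $n^{-k}\times m^{-\ell}$ grid in $[0,1]^2$ has a column address $x_1\dots x_k$ in base $n$ and a row address $y_1\dots y_\ell$ in base $m$. Following \cite{McM}, we call it an \emph{approximate square} of rank $k$ if $(x_i,y_i)\in\SD$ for $i\le k$ and $a_{y_i}>0$ for $i>k$. The union $\mathbf E_k$ of these squares contains $E$ and decreases with $k$.

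Distinct approximate squares of rank $k$ overlap in $\mu_E$-null sets. Indeed, each coordinate marginal of $\mu_E$ has no atoms, unless $\SD$ lies in a single column (respectively row), in which case so do all the squares. Counting the rectangles $S_\bi([0,1]^2)$, $\bi\in\SD^\ell$, inside an approximate square $Q$ now gives
\begin{equation}\label{eq:Q}
\mu_E(Q)=N^{-\ell}\prod_{i=k+1}^{\ell}a_{y_i}.
\end{equation}

We use the following part of the characterization of doubling measures by Li, Wei and Wen \cite{LWW}, as is done in \cite{RYZ}.
\begin{itemize}
\item[(D)] \emph{If $\mu_E$ is doubling and $a_0a_{m-1}a_ja_{j+1}>0$ for some $0\le j\le m-2$, then $a_0=a_{m-1}$.}
\end{itemize}

For positive quantities we write $u\simeq v$ if $u/v$ takes only \emph{finitely many values} as the rank $k$ and the sets involved vary. A non-empty set $A\subset E$ is a \emph{$c$-island of rank $k$} if
$$
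\diam A\le cn^{-k}\quad\text{and}\quad\dist(A,E\setminus A)\ge c^{-1}n^{-k}.
$$
The next lemma is a form of the arithmetic doubling property of \cite{RYZ}. We state it for islands because bi-Lipschitz maps send islands to islands.

\begin{lemma}\label{lem:island}
Let $\mu_E$ be doubling and fix $c\ge1$. Then $\mu_E(A)\simeq\mu_E(Q)$, where $A$ is any $c$-island of rank $k$ and $Q$ is any approximate square of rank $k$ meeting $A$.
\end{lemma}

\begin{proof}
Fix integers $p,r$ with $n^p\ge cm$ and $m^r>c$. An approximate square $P$ of rank $k+p$ has diameter less than $c^{-1}n^{-k}$, so if it meets $A$ then $P\cap E\subset A$. Thus $\mu_E(A)$ is the sum of $\mu_E(P)$ over the boundedly many $P$ meeting $A$. It suffices to show that $\mu_E(P)\simeq\mu_E(Q)$ for these $P$, and we may ignore the finitely many $k$ with $\ell(k)\le r$.

Since $\dist(P,Q)\le cn^{-k}<m^{-(\ell(k)-r)}$, the prefixes of length $\ell(k)-r$ of the row addresses of $P$ and $Q$ are equal or consecutive. Consecutive words have the form $\mathbf w\,j\,(m-1)^t$ and $\mathbf w\,(j+1)\,0^t$, and if $t\ge1$ then $a_0=a_{m-1}$ by (D). So in \eqref{eq:Q} the factors of $P$ and $Q$ with indices $k+p<i\le\ell(k)-r$ agree, with at most one exception. The number of remaining factors is bounded, and so is the difference $\ell(k+p)-\ell(k)$ of the exponents of $N$.
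\end{proof}

Let $\SC_k$ be the partition of $E$ into the sets $W\cap E$, where $W$ is a connected component of $\mathbf E_k$.

\begin{lemma}\label{lem:component}
If $E$ is totally disconnected and some $a_j$ vanishes, then every member of $\SC_k$ has diameter at most $n^{m-k}$ and lies at distance at least $n^{-k}$ from the other members.
\end{lemma}

\begin{proof}
Disjoint cells of the grid are at least $n^{-k}$ apart, which gives the second claim. For the first we may assume $k\ge m$. A row whose address ends in a digit $j$ with $a_j=0$ contains no approximate square. So a component $W$ occupies $h<m$ consecutive rows, and its height is less than $m^2n^{-k}\le n^{m-k}$.

For $1\le t\le h$, let $j_t$ be the digit in position $k-h+t$ of the address of the $t$-th of these rows. As $E$ contains no horizontal segment, $a_{j_t}<n$, so there is $u_t\in\{0,\dots,n-1\}$ with $(u_t,j_t)\notin\SD$. A column whose address ends in $u_1\dots u_h$ contains no square of $W$. Such columns recur with period $n^h$, so the width of $W$ is less than $n^{h-k}$.
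\end{proof}

\section{\textbf{Measure preserving property}}\label{sec:preserve}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:preserve}}]
For $U\in\bigcup_k\SC_k$ put $\tau(U)=\mu_F(f(U))/\mu_E(U)$. By Theorem \ref{thm:main}, $\sup\tau<\infty$. Call $U'\in\SC_{k+1}$ a \emph{child} of $U\in\SC_k$ if $U'\subset U$. In that case, by Lemma \ref{lem:component}, $U$ and $U'$ are $c$-islands of rank $k$ in $E$, and their images are $c$-islands of rank $k$ in $F$, with $c=Cn^m$. Apply Lemma \ref{lem:island} with a square meeting $U'$ and with a square meeting $f(U')$. We get $\mu_E(U')\simeq\mu_E(U)$ and $\mu_F(f(U'))\simeq\mu_F(f(U))$, hence $\tau(U')\simeq\tau(U)$. So there is $\eta>1$ such that $\tau(U')/\tau(U)$ never lies in $(1,\eta)$.

Choose $U_0$ such that $\lambda=\tau(U_0)$ exceeds $\eta^{-1}\sup\tau$. If $\tau(U)=\lambda$, then no child of $U$ has a larger value of $\tau$. But $\tau(U)$ is an average, with positive weights, of the values on its children, so they all equal $\lambda$. By induction $\tau=\lambda$ on all descendants of $U_0$. Every open subset of $U_0$ is a countable disjoint union of descendants, and therefore
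\begin{equation}\label{eq:U0}
\mu_F(f(B))=\lambda\mu_E(B)\quad\text{for all Borel sets }B\subset U_0.
\end{equation}
Finally, $U_0$ is open in $E$, so it contains a cylinder.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:irrational}}}\label{sec:irrational}

Let $E=K(n,m,\SD)$ and $F=K(n,m,\SD')$ have distribution sequences $(a_j)$ and $(b_j)$, put $N'=\#\SD'$, and let $f:E\to F$ be bi-Lipschitz. Comparing moment sums reduces the theorem to the equality $N=N'$.

\begin{lemma}\label{lem:moment}
If $N=N'$, then $(a_j)$ is a permutation of $(b_j)$.
\end{lemma}

\begin{proof}
Let $Q$ and $Q'$ range over the approximate squares of rank $k$ of $E$ and of $F$. Call them related if $f(Q\cap E)$ meets $Q'$. Each square is related to boundedly many others, and by Theorem \ref{thm:main} its measure is at most $\zeta$ times the sum of theirs. So for each integer $q\ge1$, the sums $\sum_Q\mu_E(Q)^q$ and $\sum_{Q'}\mu_F(Q')^q$ agree up to a factor bounded independently of $k$. By \eqref{eq:Q} they equal
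$$
N^{k-q\ell}\Big(\sum_ja_j^q\Big)^{\ell-k}\quad\text{and}\quad N^{k-q\ell}\Big(\sum_jb_j^q\Big)^{\ell-k}.
$$
Since $\ell-k\to\infty$, we get $\sum_ja_j^q=\sum_jb_j^q$ for all $q\ge1$. By Newton's identities, these power sums determine the sequences up to order.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:irrational}}]
Take $U_0$ as in \eqref{eq:U0} and let $k$ be large. Let $z\in U_0$, and let $Q\ni z$ and $Q'\ni f(z)$ be approximate squares of rank $k$ of $E$ and of $F$. If $U$ is the member of $\SC_k$ containing $z$, then Lemma \ref{lem:island} and \eqref{eq:U0} give
\begin{equation}\label{eq:QQ}
\mu_E(Q)\simeq\mu_E(U)\simeq\mu_F(f(U))\simeq\mu_F(Q').
\end{equation}

Put $a=\max a_j$ and $b=\max b_j$. By \eqref{eq:Q}, the largest measures of approximate squares of rank $k$ in $E$ and in $F$ are
$$
\alpha_k=a^{\ell-k}N^{-\ell}\quad\text{and}\quad\beta_k=b^{\ell-k}(N')^{-\ell}.
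$$
The sets $U_0$ and $f(U_0)$ are relatively open, so they contain cylinders. Hence for large $k$ both maxima are attained by squares meeting these sets. Choosing $Q'$ maximal in \eqref{eq:QQ} shows that $\alpha_k/\beta_k$ is bounded away from $0$. Choosing $Q$ maximal gives squares $Q'_k$ with $\mu_F(Q'_k)\simeq\alpha_k$. So $\mu_F(Q'_k)/\beta_k$ is bounded away from $0$. By \eqref{eq:Q} it is a product of factors $b_j/b$, each equal to $1$ or at most $1-1/b$. Only boundedly many of them can differ from $1$, and therefore $\alpha_k\simeq\mu_F(Q'_k)\simeq\beta_k$.

Put $v=\log(a/b)$ and $u=v-\log(N/N')$, and let $\{\cdot\}$ denote the fractional part. We have shown that
$$
\log(\alpha_k/\beta_k)=u\,\ell(k)-vk=(u/\sigma-v)k-u\{k/\sigma\}
$$
takes finitely many values. Being bounded, it forces $v=u/\sigma$. The numbers $\{k/\sigma\}$ are distinct because $\sigma$ is irrational, so $u=0$. Thus $u=v=0$, which gives $N=N'$, and Lemma \ref{lem:moment} completes the proof.
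\end{proof}

\end{document}
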